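\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\ATS}{\ensuremath{\mathsf{ATISP}(\mathrm{poly},\log^2)}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\ins}{\mathsf{ins}}

\begin{document}

\title{Reconfiguration of Knapsacks and Hypercube Paths:\\Two Inequalities Make a Stack, Three Make a Tape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the problem of walking from one vertex of the hypercube $\{0,1\}^n$ to another without violating any of $d$ given linear inequalities. The case $d=2$ is Knapsack Reconfiguration. Cardinal, Demaine, Eppstein, Hearn, and Winslow showed that the problem is \PSPACE-complete for a large constant $d$, even with unary coefficients, and asked what happens for knapsacks.

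We determine the complexity of the unary problem for every $d$. A single inequality never separates two solutions. For larger $d$ and inputs of length $N$, we prove the following.
\begin{itemize}
\item For $d=2$, the problem can be decided in time $N^{O(\log N)}$, although shortest paths can have length $2^{N^{\Omega(1)}}$. Quasi-polynomial time suffices even if only one of the two inequalities is written in unary.
\item For $d=2$, the problem is complete for alternating polynomial time with $O(\log^2 N)$ space.
\item For every $d\ge3$, the problem is \PSPACE-complete.
\end{itemize}
Under the Exponential Time Hypothesis, unary Knapsack Reconfiguration is therefore neither in \Ptime{} nor \NP-hard, and the exponent of our algorithm is optimal up to a constant factor. Both bounds for $d=2$ come from one phenomenon: the items of a knapsack form a pushdown store, ordered by weight.
\end{abstract}

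\section{Introduction}

A system of linear inequalities in 0-1 variables raises two basic questions. The first is whether it has a solution. The second is whether one solution can be turned into another by flipping one variable at a time, without ever violating the system. This is a question of \emph{reconfiguration}, and it arises whenever a solution must stay in service while it is being changed. Two inequalities are already enough to describe moving jobs between two machines without overloading either, or passing goods between two agents who each insist on a minimum value.

The complexity theory of reconfiguration goes back to the work of Hearn and Demaine on constraint logic~\cite{HD05}, of Gopalan et al.\ on Boolean satisfiability~\cite{GKMP09}, and of Ito et al.\ on reconfiguration versions of problems in \NP~\cite{Ito11}; see~\cite{vdH13,Nis18} for surveys. Most of the natural problems classified so far are either in \Ptime{} or \PSPACE-complete, and a few are \NP-complete~\cite{LM19}. For integer linear systems, Kimura and Suzuki~\cite{KS21} gave a classification based on the sign pattern of the matrix. Here we are concerned with the number of rows.

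Ito and Demaine~\cite{ID14} studied knapsacks in which the profit of each item equals its weight. They gave an approximation scheme and proved \NP-hardness. Their paper claims strong \NP-hardness, but an erratum withdraws the word ``strongly''. Cardinal, Demaine, Eppstein, Hearn, and Winslow~\cite{CDEHW20} introduced the general problem with $d$ inequalities under the name Constrained Hypercube Path. They proved it \PSPACE-complete for $d=70$ and polynomially bounded coefficients. For such instances a solution can be found by dynamic programming, so all the difficulty lies in connecting solutions. They left open the complexity of the knapsack case, $d=2$. More recent work gives \NP-hardness for the related problems of repacking bins~\cite{KKMN24} and of reconfiguring fair allocations between two agents~\cite{FS26}.

A second theme of the area is the relation between the length of reconfiguration sequences and the cost of deciding whether they exist. Very long sequences usually come with \PSPACE-completeness~\cite{BC09}. Kami\'nski, Medvedev, and Milani\v{c}~\cite{KMM10} pointed out the lack of an efficiently solvable problem whose reconfiguration graphs have large diameter. Their candidate, shortest path reconfiguration, turned out to be \PSPACE-complete~\cite{Bon13}. If quasi-polynomial time is counted as efficient, our results show that knapsacks with small weights are such a problem.

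\paragraph{Our results.}
We classify Constrained Hypercube Path with unary coefficients for every number of inequalities. In particular, we answer the question of Cardinal et al.\ in the setting of their own theorem, and the answer is negative unless \PSPACE{} can be decided in quasi-polynomial time. We do not treat knapsacks in which the weights and the profits are both exponentially large.

In Section~\ref{sec:knapsack}, we decide Knapsack Reconfiguration with $n$ items of weight at most $W$ in time $(nW)^{O(\log W)}$, up to a factor polynomial in the input length. The profits may be arbitrary. For unary instances of length $N$, the algorithm also runs on an alternating machine in polynomial time and $O(\log^2N)$ space.

In Section~\ref{sec:mazes}, we give the reduction behind both of our hardness results. It shows that two inequalities with polynomially bounded coefficients can operate $O(\log N)$ counters of $O(\log N)$ bits each, and that these counters can control the movement of a further pool of items.

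Finally, in Section~\ref{sec:hardness}, we use the pool as a memory. With two inequalities it serves as a stack. This proves that unary Knapsack Reconfiguration is complete for the alternating class above, and that its sequences can be exponentially long. With three inequalities the pool allows random access, and the problem becomes \PSPACE-complete.

\section{Knapsack Reconfiguration}
\label{sec:knapsack}

We begin with the two problems, as posed in~\cite{CDEHW20}. For a set $Y$ of indices, we write $w(Y)=\sum_{i\in Y}w_i$, and likewise for other quantities.

\begin{definition}[Constrained Hypercube Path]
The input consists of $d$ linear inequalities with integer coefficients in $n$ variables, and two solutions in $\{0,1\}^n$. Is there a sequence of solutions leading from the first to the second, in which consecutive solutions differ in one variable?
\end{definition}

\begin{definition}[Knapsack Reconfiguration]
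The input consists of $n$ items with positive integer weights $w_i$ and profits $p_i$, integers $u$ and $\ell$, and two sets $A_1,A_2\subseteq[n]$ of weight at most $u$ and profit at least $\ell$. Can $A_1$ be turned into $A_2$ by adding or removing one item at a time, keeping the weight at most $u$ and the profit at least $\ell$?
\end{definition}

An instance is \emph{unary} if all its integers are written in unary.

For $d=1$ the answer is always yes, and for $d=2$ the two problems are equivalent. To see this, write all inequalities with the sign $\le$. If the coefficients of a variable are all nonnegative, we can set it to $0$ in both given solutions and along any path between them, and then delete it. If they are all nonpositive, we set it to $1$ instead. For $d=1$ no variable remains. For $d=2$ each remaining variable has one positive and one negative coefficient, and after complementing some variables we have a knapsack.

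Let \ATS{} denote the class of languages accepted by alternating Turing machines~\cite{CKS81} that use, simultaneously, time $N^{O(1)}$ and space $O(\log^2N)$ on inputs of length $N$. Our main results are the following.

\begin{theorem}
\label{thm:main}
Unary Knapsack Reconfiguration is complete for \ATS{} under logarithmic-space reductions. Moreover, there are infinitely many unary yes-instances on which every reconfiguration sequence has length $2^{N^{\Omega(1)}}$, where $N$ is the length of the instance.
\end{theorem}

\begin{theorem}
\label{thm:algorithm}
Knapsack Reconfiguration with $n$ items of weight at most $W\ge2$ can be decided in time $(nW)^{O(\log W)}L^{O(1)}$, where $L$ is the length of the input written in binary.
\end{theorem}

Complementing all sets exchanges weights and profits, so $W$ may equally be a bound on the profits. The Exponential Time Hypothesis (ETH)~\cite{IP01} implies that 3-SAT on $\nu$ variables cannot be decided in time $2^{o(\nu)}$.

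\begin{corollary}
Unary Knapsack Reconfiguration is \Ptime-hard and can be decided in time $N^{O(\log N)}$. Assuming ETH, it is not \NP-hard and cannot be decided in time $N^{o(\log N)}$.
\end{corollary}

\begin{proof}
The class \Ptime{} equals alternating logarithmic space~\cite{CKS81}, and so is contained in \ATS. The time bound is Theorem~\ref{thm:algorithm}. Together with \NP-hardness, it would give a quasi-polynomial algorithm for 3-SAT. For the last claim, pad 3-CNF formulas on $\nu$ variables to length $N=2^{\Theta(\sqrt\nu)}$. An assignment then fits in space $O(\log^2N)$, so the padded problem is in \ATS. By Theorem~\ref{thm:main}, an algorithm with running time $N^{o(\log N)}$ would decide 3-SAT in time $2^{o(\nu)}$.
\end{proof}

The rest of this section proves the upper bounds. The idea is as follows. Suppose that the knapsack has $x$ units of free room. The items of weight at most $x$ can then be rearranged so freely that a short summary of them is all that matters. The heavier items must be remembered exactly, but none of them can be flipped without the room reaching its weight. So the items behave like a stack with the heaviest at the bottom. The stack is pushed when the room shrinks and popped when it grows.

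Number the items so that $w_1\le\dots\le w_n$, and put $w_0=0$. We may assume that $0\le u\le nW$.

\begin{definition}[Signature]
Let $x\ge0$ be an integer. An item $i$ is \emph{$x$-light} if $w_i\le x$. Its \emph{class} is $0$ if $w_i=x$, and otherwise the integer $j\ge1$ with $(3/2)^{j-1}\le x-w_i<(3/2)^j$. The \emph{$x$-signature} of a set $Y$ of $x$-light items is the list of pairs $(|Y\cap K|,\,w(Y\cap K))$, where $K$ ranges over the nonempty classes.
\end{definition}

There are $O(\log W)$ nonempty classes. Indeed, if $x<3W$ then all the gaps $x-w_i$ are less than $3W$, and if $x\ge3W$ then they are within a factor $3/2$ of each other. From now on, an $x$-signature means any list with one pair from $\{0,\dots,n\}\times\{0,\dots,nW\}$ for each nonempty class. There are $(nW)^{O(\log W)}$ such lists.

The next lemma combines the one-dimensional case of Steinitz's rearrangement lemma~\cite{Ste13} with the cyclic shift argument of Dvoretzky and Motzkin~\cite{DM47}.

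\begin{lemma}
\label{lem:exchange}
Let $Y$ and $Y'$ be sets of $x$-light items with the same $x$-signature, both of weight $c-x$ and of profit at least $\lambda$. Then $Y$ can be turned into $Y'$ by flipping each item of their symmetric difference once, keeping the weight at most $c$ and the profit at least $\lambda$.
\end{lemma}

\begin{proof}
We change one class at a time, starting with the classes in which $Y'$ has at least as much profit as $Y$. Between classes, the weight is $c-x$ and the profit is at least $\min\{p(Y),p(Y')\}$. We may therefore assume that $Y$ and $Y'$ differ in a single class $j$. By symmetry, we may also assume that $p(Y)\le p(Y')$. Let $\gamma=(3/2)^{j-1}$ if $j\ge1$, and $\gamma=0$ if $j=0$. The weights in the class are at most $x-\gamma$ and differ from each other by at most $\gamma/2$.

Match the items of $Y'\setminus Y$ with those of $Y\setminus Y'$. Each matched pair is a \emph{swap}, in which we first add one item and then remove the other. The changes of weight caused by the swaps have absolute value at most $\gamma/2$ and sum to zero. Order the swaps greedily: take a nonpositive change when the running total is nonnegative, and a positive change otherwise. All running totals then lie in $[-\gamma/2,\gamma/2]$. In any cyclic shift of this order, a running total is a difference of two of the original ones, and so is at most $\gamma$.

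The changes of profit have a nonnegative sum. Choose the cyclic shift that starts at a point where their running total is smallest. In this order, all running totals of the profit changes are nonnegative.

Now perform the swaps. Between swaps the profit is at least $p(Y)$, and in the middle of a swap it is larger than just before. Between swaps the weight is at most $c-x+\gamma$. In the middle of a swap it is at most $(c-x+\gamma)+(x-\gamma)=c$.
\end{proof}

\paragraph{Patterns.}
We compute summaries of walks on the $k$ lightest items, for $k=0,\dots,n$. The ends of a walk are described by patterns. A \emph{$k$-pattern} consists of a \emph{fee} $\pi\in\{0,p_1,\dots,p_n\}$ and one of the following:
\begin{itemize}
\item a symbol $A_1$ or $A_2$, which is \emph{matched} only by the set $A_1\cap[k]$ or $A_2\cap[k]$, respectively;
\item a pair $(x,\sigma)$, where $w_k\le x\le u$ and $\sigma$ is an $x$-signature, which is matched by the subsets of $[k]$ with $x$-signature $\sigma$.
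\end{itemize}
There are $(nW)^{O(\log W)}$ patterns.

For $Y\subseteq[k-1]$, write $Y^0=Y$ and $Y^1=Y\cup\{k\}$. For a $k$-pattern $\tau$ and $b\in\{0,1\}$, we define a $(k-1)$-pattern $\tau^b$ with the same fee, such that $Y$ matches $\tau^b$ exactly when $Y^b$ matches $\tau$. A symbol is kept if it agrees with $b$ on item $k$. A pair is kept if $b=0$, and if $b=1$ the contribution of item $k$ is subtracted from $\sigma$. If the symbol disagrees, or an entry becomes negative, then $\tau^b$ is undefined.

Let $\tau$ and $\tau'$ be $k$-patterns with fees $\pi$ and $\pi'$, and let $c\le u$. Consider the walks $Y_0,\dots,Y_r$, with $r\ge0$, through subsets of $[k]$ of weight at most $c$, such that consecutive sets differ in one item, $Y_0$ matches $\tau$, and $Y_r$ matches $\tau'$. The \emph{score} of such a walk is
\[
\min\Bigl\{\,p(Y_0)-\pi,\;\; p(Y_r)-\pi',\;\; \min_i p(Y_i)\Bigr\}.
\]
Let $F_k(c,\tau,\tau')$ be the largest score. It is $-\infty$ if there is no such walk, or if a pattern is undefined. We have to decide whether $F_n(u,A_1,A_2)\ge\ell$, where both fees are zero. The values $F_0$ are immediate, as the only set is the empty one.

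\paragraph{Gates.}
Fix $k\ge1$, $c$, $\tau$, and $\tau'$. A \emph{gate} is a pair $(x,\sigma)$, where $w_k\le x\le c$ and $\sigma$ is an $x$-signature whose weights add up to $c-x$. It stands for a flip of item $k$ at a set $Y\subseteq[k-1]$ with signature $\sigma$. For a gate $\alpha=(x,\sigma)$, let $\alpha^b$ be the $(k-1)$-pattern $(x,\sigma)$ with fee $bp_k$. The gates and the two \emph{terminals} $\tau,\tau'$ are called \emph{nodes}. For two nodes, put
\[
V(\alpha,\beta)=\max_{b\in\{0,1\}}\Bigl(bp_k+F_{k-1}(c-bw_k,\alpha^b,\beta^b)\Bigr).
\]

\begin{lemma}
\label{lem:recurrence}
For every integer $\lambda$, we have $F_k(c,\tau,\tau')\ge\lambda$ if and only if there is a sequence of nodes $\tau=\alpha_0,\alpha_1,\dots,\alpha_r,\alpha_{r+1}=\tau'$, with $r\ge0$, such that $\alpha_1,\dots,\alpha_r$ are gates and $V(\alpha_i,\alpha_{i+1})\ge\lambda$ for all $i$.
\end{lemma}

\begin{proof}
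Take a walk of score at least $\lambda$ and cut it at every flip of item $k$. Such a flip joins two sets $Y^0$ and $Y^1$. The room $x=c-w(Y)$ is at least $w_k$, because $Y^1$ has weight at most $c$. Hence $x$ and the $x$-signature of $Y$ form a gate. Moreover $p(Y)\ge\lambda$, because $Y^0$ is on the walk. Within a piece, item $k$ has a constant status $b$. Deleting it leaves a walk on $[k-1]$ with capacity $c-bw_k$ and score at least $\lambda-bp_k$. At a gate, the condition on the fee reads $p(Y)-bp_k\ge\lambda-bp_k$, which holds. This gives the required sequence.

Conversely, each inequality $V(\alpha_i,\alpha_{i+1})\ge\lambda$ gives a walk on $[k-1]$ and a bit $b$. Replacing every set $Y$ by $Y^b$ gives a walk on $[k]$ with weights at most $c$ and profits at least $\lambda$. At a terminal, this walk matches the pattern, and its profit minus the fee is at least $\lambda$. At a gate $(x,\sigma)$, it ends in a set $Y^b$ where $Y$ has signature $\sigma$, weight $c-x$, and, because of the fee, profit at least $\lambda$. If $b=1$, we extend the walk to $Y$ by removing item $k$. The two walks that meet at the gate now end in subsets of $[k-1]$ to which Lemma~\ref{lem:exchange} applies, and we join them.
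\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
For $k=0,\dots,n$, tabulate $F_k$ for all $0\le c\le u$ and all pairs of $k$-patterns. By Lemma~\ref{lem:recurrence}, each entry is the value of a bottleneck path problem in a graph on $(nW)^{O(\log W)}$ nodes, whose edge values are read from the previous table. All finite values have $O(L)$ bits.
\end{proof}

\begin{lemma}
\label{lem:membership}
Unary Knapsack Reconfiguration is in \ATS.
\end{lemma}

\begin{proof}
A pattern takes $O(\log^2N)$ bits. To verify that $F_k(c,\tau,\tau')\ge\lambda$ for $k\ge1$, we search for the sequence of Lemma~\ref{lem:recurrence} by repeated halving, as in Savitch's theorem~\cite{Sav70}. Its gates may be taken distinct, so it has at most $2^q$ steps for some $q=O(\log^2N)$.

Start with $(\alpha,\beta)=(\tau,\tau')$ and repeat the following $q$ times: existentially, either do nothing or choose a gate; in the second case, universally replace one of $\alpha,\beta$ by that gate. Then existentially choose $b$, and continue with the claim $F_{k-1}(c-bw_k,\alpha^b,\beta^b)\ge\lambda-bp_k$, discarding everything else. Reject if the capacity is negative or a pattern is undefined, and decide the claim directly when $k=0$.

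By induction on $j$, with $j$ rounds left the machine accepts exactly when $\alpha$ and $\beta$ are joined through gates by at most $2^j$ steps of value at least $\lambda$. It stores $O(1)$ patterns and $O(1)$ integers of $O(\log N)$ bits, and it performs $nq$ rounds of polynomial time each. The order of the items and their classes can be recomputed in logarithmic space when needed.
\end{proof}

\section{Mazes and Seesaws}
\label{sec:mazes}

We now develop the reduction used for our lower bounds. A graph $G'$ \emph{simulates} a graph $G$ if each vertex $v$ of $G$ is assigned a vertex $\hat v$ of $G'$ such that two properties hold: $\hat v$ and $\hat v'$ are connected if and only if $v$ and $v'$ are, and their distance is never smaller than that of $v$ and $v'$. Simulations can be composed.

Fix $d\ge2$. A \emph{pool} is a finite set $\Pi$ of items, each with a \emph{size} $s_i\in\ZZ_{>0}^{d-1}$. For $\lambda\in\ZZ$ and $c\in\ZZ^{d-1}$, the \emph{window} $(\lambda,c)$ is the family
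\[
\{\,Z\subseteq\Pi:\ \|s(Z)\|_1\ge\lambda\ \text{ and }\ s(Z)\le c\,\}.
\]
The empty family is a window, and an intersection of windows is a window.

\begin{definition}[Maze]
A \emph{maze} consists of a \emph{control graph} $H$, a pool $\Pi$, a number $m$ of counters with positive ranges $R_1,\dots,R_m$, and a window $I_q(\rho)$ for every vertex $q$ of $H$ and every $\rho\in\ZZ_3^m$. A \emph{legal state} is a triple $(q,z,Z)$, where $z_j\in\{0,\dots,R_j\}$ for all $j$ and $Z\in I_q(z\bmod3)$. A move between legal states takes $q$ along an edge of $H$, changes one counter by one, or flips one item of the pool.
\end{definition}

\begin{theorem}
\label{thm:maze}
Consider mazes with $m=O(\log N)$ counters in which $|V(H)|$, $|\Pi|$, and the absolute values of all integers are at most $N$. The graph of legal states of such a maze is simulated by the graph of 0-1 solutions of a system of $d$ inequalities of unary size $N^{O(1)}$. The system and the images of given states can be computed in space $O(\log N)$. For $d=2$, the system is a knapsack.
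\end{theorem}

The difficulty is that the counters hold $\Theta(\log^2N)$ bits, while the value of a linear form with small coefficients holds only $O(\log N)$. The usual positional encoding of a state by one integer is therefore unavailable. Instead, the linear forms will see only the residues of the counters. The reduction passes through the following intermediate object.

\begin{definition}[Seesaw]
A \emph{seesaw} consists of two integers $K$ and $T$, some \emph{items}, and some \emph{chains}. Item $i$ has a \emph{length} $\delta_i\in\ZZ$ and a \emph{label} $\varphi_i\in\ZZ^d$. Chain $g$ has \emph{positions} $0,\dots,R_g$ and a \emph{period} $P_g\ge2$. At position $t$, it has length $\kappa_gt+o_g(t\bmod P_g)$ and label $\varphi_g(t\bmod P_g)\in\ZZ^d$, where the \emph{slope} $\kappa_g$ and the \emph{offsets} $o_g(\cdot)$ are integers.

A state consists of a set of items and a position for each chain. Its \emph{count} is the number of its items plus the sum of the positions. Its \emph{tilt} is its total length minus $T$, and its label $(\varphi^0,\dots,\varphi^{d-1})$ is the sum of the labels. A state is \emph{feasible} if it is one of the following:
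\begin{itemize}
\item \emph{low}: the count is $K$, and the tilt is negative, or it is zero and $\varphi^0\ge0$;
\item \emph{high}: the count is $K+1$, and the tilt is positive, or it is zero and $\varphi^1,\dots,\varphi^{d-1}\le0$.
\end{itemize}
A move between feasible states flips one item or changes one position by one.
\end{definition}

Two feasible states whose counts differ by one have tilts on opposite sides of zero, in the weak sense. We will use this in the following form.
\begin{equation}
\label{eq:cross}
\parbox{0.85\textwidth}{\emph{If the counts of two feasible states differ by one and their tilts differ by at most $\theta$, then both tilts have absolute value at most $\theta$.}}
\end{equation}
In particular, a move that does not change the tilt tests whether the tilt is zero.

The proof of Theorem~\ref{thm:maze} has three steps. We go from mazes to seesaws (Lemma~\ref{lem:seesaw}), then replace the chains by items (Lemma~\ref{lem:chains}), and finally write down the inequalities.

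\begin{lemma}
\label{lem:seesaw}
A maze as in Theorem~\ref{thm:maze} is simulated by a seesaw with $O(\log N)$ chains of period $9$ and one further chain, in which the number of items, the ranges, the periods, and all other integers are bounded by $N^{O(1)}$.
\end{lemma}

\begin{proof}
We first reduce to the case in which $H$ is a single vertex.

\paragraph{Removing the control graph.}
Encode the vertices of $H$ by distinct binary strings of length $O(\log N)$, each with an even number of ones. Add counters of range $1$ that hold two such strings $X$ and $X'$, and a counter $\mu$ of range $2$. The residues of these counters determine their values. With $\rho$ denoting the residues of the original counters, the new window is
\begin{itemize}
\item $I_q(\rho)$, if $\mu=0$ and $X$ encodes $q$;
\item $I_q(\rho)\cap I_{q'}(\rho)$, if $\mu=1$ and $X,X'$ encode equal or adjacent vertices $q,q'$;
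\item $I_{q'}(\rho)$, if $\mu=2$ and $X'$ encodes $q'$;
\end{itemize}
and it is empty in all other cases. By parity, $X$ can change only when $\mu=2$, and $X'$ only when $\mu=0$. Read the current vertex from $X$ if $\mu\le1$, and from $X'$ otherwise. Then every move either does nothing to the original state or performs a legal move on it. Conversely, to go from $q$ to $q'$, we write $q'$ into $X'$, raise $\mu$ to $2$, write $q'$ into $X$, and lower $\mu$ to $0$.

So we may assume that states are pairs $(z,Z)$ and that the windows are $I(\rho)$. We still have $1\le m=O(\log N)$. Put $D=6^m$.

\paragraph{Output chains.}
Counter $j$ becomes a chain with positions $0,\dots,3R_j$. Position $t$ represents the value $\lfloor(t+1)/3\rfloor$. Let $\eta(t)=t-\lfloor(t+1)/3\rfloor$, so that
\[
\eta(3v)=2v,\qquad \eta(3v+1)=\eta(3v+2)=2v+1 .
\]
At position $t$, the chain has label $0$ and length
\[
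2D\,\eta(t)+6^{j-1}\bigl(\eta(t)\bmod 6\bigr).
\]
This has period $9$ and slope $4D/3$. The steps between $3v+1$ and $3v+2$ are called \emph{tests}. They change the represented value and preserve the length. All other steps preserve the represented value and change $\eta$ by one. For a vector $t$ of positions, let
\[
\omega(t)=\sum_{j=1}^m6^{j-1}\bigl(\eta(t_j)\bmod6\bigr)\in\{0,\dots,D-1\}.
\]

For $0\le r<D$, with digits $r_1,\dots,r_m$ in base $6$, let $J_r=(\lambda_r,c_r)$ be the intersection of the windows $I(\rho)$ over all $\rho\in\ZZ_3^m$ such that $2\rho_j-r_j\in\{-1,0,1\}\pmod6$ for every $j$. If $t$ represents $z$, then $|\eta(t_j)-2z_j|\le1$ for every $j$, and hence
\begin{equation}
\label{eq:window}
J_{\omega(t)}\subseteq I(z\bmod3).
\end{equation}
The last chain, the \emph{selector}, has positions $0,\dots,D-1$ and period $D$. At position $r$, it has length $(2D-1)r$ and label $(-\lambda_r,-c_r)$.

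\paragraph{Output items.}
Each pool item $i$ gets length $0$ and label $(\|s_i\|_1,s_i)$. Let $U=1+3\sum_jR_j+D+|\Pi|$ and $S=4U$. We add a \emph{reservoir} of $2S$ items of length $D$ and $2S$ items of length $2D$, all with label $0$. Finally, put $K=2S$ and $T=3SD$.

Consider a state with counter positions $t$, selector position $r$, and pool set $Z$. Suppose that it contains $S+n_1$ reservoir items of length $D$ and $S+n_2$ of length $2D$. Its count is $K+\varepsilon$ and its tilt is $Dy+\omega(t)-r$, where
\begin{equation}
\label{eq:reservoir}
\varepsilon=\sum_jt_j+r+|Z|+n_1+n_2,\qquad y=2\sum_j\eta(t_j)+2r+n_1+2n_2 .
\end{equation}
Its label is $(\|s(Z)\|_1-\lambda_r,\;s(Z)-c_r)$. Since $|\omega(t)-r|<D$, the tilt has the sign of $y$ whenever $y\ne0$, and it is zero only if $y=0$ and $r=\omega(t)$.

\paragraph{Seesaw reachability $\Rightarrow$ maze reachability.}
The represented pair $(z,Z)$ changes only in a test or in the flip of a pool item. Such a move preserves the tilt. By~\eqref{eq:cross}, both of its ends have tilt zero, so $r=\omega(t)$ at both ends. Let $Z\subseteq Z'$ be the pool sets at the low and the high end. Feasibility gives $\|s(Z)\|_1\ge\lambda_r$ and $s(Z')\le c_r$. Hence both sets lie in $J_r$. By~\eqref{eq:window}, both ends represent legal states of the maze, and these are adjacent.

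\paragraph{Maze reachability $\Rightarrow$ seesaw reachability.}
Given $t$, $r$, $Z$, $\varepsilon\in\{0,1\}$, and $y\in\{-1,0,1\}$, the equations~\eqref{eq:reservoir} prescribe $|n_1+n_2|\le U$ and $|n_1+2n_2|\le2U$. They have a unique solution, which is integral and satisfies $|n_1|,|n_2|\le4U=S$. Let $[t,r,Z;\varepsilon,y]$ be the state that uses the first $S+n_1$ and $S+n_2$ reservoir items of the two kinds. We represent $(z,Z)$ by $[3z,0,Z;0,-1]$.

Call a state of this form \emph{idle} if $(\varepsilon,y)$ is $(0,-1)$ or $(1,1)$. Idle states are always feasible. Each of the following moves leads from an idle state of the first kind to one of the second kind: adding a reservoir item of length $2D$, advancing the selector, and advancing a counter chain by a step that is not a test. Consequently, all idle states that represent the same pair $(z,Z)$ are connected.

Now take a move of the maze, in the direction that adds an item or increases a counter. If it takes $Z$ to $Z'=Z\cup\{i\}$, let $t=t'=3z$. If it takes $z$ to $z+e_j$, where $e_j$ is the $j$th unit vector, let $t=3z+e_j$, $t'=3z+2e_j$, and $Z'=Z$. Put $r=\omega(t)=\omega(t')$. The window $J_r$ equals $I(z\bmod 3)$ in the first case and $I(z\bmod3)\cap I((z+e_j)\bmod3)$ in the second. It therefore contains $Z$ and $Z'$, and
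\[
[t,r,Z;1,1],\quad[t,r,Z;0,0],\quad[t',r,Z';1,0],\quad[t',r,Z';0,-1]
\]
is a walk through feasible states. Its first and last moves each remove a reservoir item of length $D$.
\end{proof}

The next lemma is the core of the reduction. What matters is that a chain of constant period multiplies the numbers only by a constant, however long the chain is.

\begin{lemma}
\label{lem:chains}
Consider a seesaw in which the numbers of items and chains, and the absolute values of all integers, are at most $N$. It is simulated by a seesaw without chains in which the number of items and all integers are bounded by $N^{O(1)}\prod_g32P_g^2$.
\end{lemma}

\begin{proof}
We replace each chain by a \emph{gadget} of items. We first describe a single gadget and omit the index $g$.

\paragraph{Gadget items.}
Put
\[
h=P+1,\qquad Q=Ph,\qquad V=2Q-h,\qquad \nu(t)=2t-\lfloor t/P\rfloor .
\]
Each item of the gadget has a \emph{coarse value} between $1$ and $3Q$. The items are:
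\begin{itemize}
\item $R+\nu(R)$ \emph{short} items, of coarse value $V$;
\item $\nu(R)$ \emph{long} items, of coarse value $V+Q$;
\item one \emph{marker} for each $a\in\{0,\dots,P-1\}$, of coarse value $V+1+ah$.
\end{itemize}
The \emph{canonical set} for position $t$ consists of marker $t\bmod P$, the first $t+\nu(t)$ short items, and the first $\nu(R)-\nu(t)$ long items.

For any set $A$, define its position $t(A)$ as the number of gadget items in $A$ minus $(1+\nu(R))$. Define its \emph{digit} $\Delta(A)$ as the total coarse value of these items, minus that of the canonical set for position $0$. If $A$ contains $n_L$ long items, then
\begin{equation}
\label{eq:digit}
\Delta(A)=V\,t(A)+Q\bigl(n_L-\nu(R)\bigr)+\sum_{\text{markers }a\in A}(1+ah)\;-\;1 .
\end{equation}
For every integer $t$ we have $Vt+(t\bmod P)h=Q\nu(t)$. Hence the canonical set for $t$ has position $t$ and digit zero.

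\paragraph{Observation 1: a zero digit determines a valid position.}
Suppose that $\Delta(A)=0$, and let $t=t(A)$. Reducing~\eqref{eq:digit} modulo $h$ shows that the number of markers in $A$ is $1$ modulo $P+1$. So $A$ contains exactly one marker $a$. Reducing modulo $Q$ gives $h(a-t)\equiv0$, so $a=t\bmod P$. It follows that $n_L=\nu(R)-\nu(t)$, and that $A$ contains $t+\nu(t)$ short items. The function $t+\nu(t)$ is strictly increasing on $\ZZ$ and vanishes at $0$, so the supply of short items forces $0\le t\le R$.

\paragraph{Observation 2: consecutive positions are connected.}
Let $0\le t<R$ and $a=t\bmod P$. The following moves lead from the canonical set for $t$ to the canonical set for $t+1$, where we always add the first absent short item and remove the last present long item. The digit is shown below each move. If $a<P-1$, the moves are
\[
\begin{array}{ccccccc}
+\text{short}&-\text{long}&+\text{marker }a+1&-\text{marker }a&+\text{short}&-\text{long}&+\text{short}\\
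V&-Q&Q+1+ah&h-Q&Q&-V&0,
\end{array}
\]
and if $a=P-1$, they are
\[
\begin{array}{ccccc}
+\text{short}&-\text{long}&+\text{marker }0&-\text{marker }a&+\text{short}\\
V&-Q&Q+1-h&-V&0.
\end{array}
\]
Additions and removals alternate. Until the last move, the digit is positive after each addition and negative after each removal, and its absolute value is at most $3Q$.

\paragraph{Output lengths and labels.}
Number the chains $1,\dots,G$. The original items are kept unchanged. An item of gadget $g$ with coarse value $v$ gets length $M_gv+\kappa_g$ and label $0$, where the scale $M_g$ is defined below. Marker $a$ gets, in addition, length $o_g(a)$ and label $\varphi_g(a)$. Increase $K$ by $\sum_g(1+\nu_g(R_g))$, and shift $T$ so that the tilt of every set $A$ is
\[
\sum_gM_g\Delta_g(A)+\tau_0(A),
\]
where
\[
\tau_0(A)=\sum_{\text{original }i\in A}\delta_i+\sum_g\Bigl(\kappa_gt_g(A)+\sum_{\text{markers }a\in A\text{ of }g}o_g(a)\Bigr)-T
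\]
and $T$ denotes the original constant. By Observation~1, a set whose digits all vanish describes a state of the original seesaw. The two have the same tilt and label, and the set is low or high exactly when the state is. We represent a state of the original seesaw by its items together with the canonical sets for its positions.

Choose a positive integer $\Lambda=N^{O(1)}$ with $|\tau_0(A)|\le\Lambda$ for all sets $A$, and put $M_1=4\Lambda$ and $M_{g+1}=16Q_gM_g$. Since $16Q_g\le32P_g^2$, the numbers satisfy the claimed bound. By induction on $g$,
\begin{equation}
\label{eq:scales}
\Lambda+\sum_{l<g}3Q_lM_l\le M_g/4 .
\end{equation}
Call a set \emph{tame} if $|\Delta_g|\le3Q_g$ for all $g$. Inequality~\eqref{eq:scales} has two consequences.
\begin{enumerate}
\item[(a)] If $\Delta_g$ is the nonzero digit of highest index in a tame set, then the tilt has the sign of $\Delta_g$ and absolute value at least $3M_g/4$.
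\item[(b)] Flipping an original item, or an item of a gadget $l<g$, changes the tilt by at most $M_g/2$. So does any change that preserves all digits.
\end{enumerate}

\paragraph{Reachability with chains $\Rightarrow$ reachability without chains.}
Flips of original items carry over directly. A step that advances a chain leads from a low state to a high state, and we replace it by the moves of Observation~2. The intermediate sets are tame and have a single nonzero digit. By~(a), they are alternately high and low.

\paragraph{Reachability without chains $\Rightarrow$ reachability with chains.}
Consider a walk through feasible sets that starts with all digits zero. We first show that all its sets are tame. Suppose that an item of gadget $g$ is flipped in a tame set. By~(a), (b), and~\eqref{eq:cross}, all digits above $g$ are zero. At both ends of the move, the tilt is then within $M_g/4$ of $M_g\Delta_g$. Hence $\Delta_g\le0$ at the low end and $\Delta_g\ge0$ at the high end. These two values differ by at most $3Q_g$, so the new set is tame.

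For $1\le g\le G+1$, call a set \emph{$g$-calm} if $\Delta_l=0$ for all $l\ge g$. Its \emph{$g$-view} consists of its positions $t_l$ for $l\ge g$, together with its original items and its items from gadgets $l<g$. By Observation~1, the view determines the count, the tilt, and all digits. We claim that \emph{if $A$ and $A'$ are consecutive among the $g$-calm sets of the walk, then their $g$-views are equal or differ by one move}, that is, by one item or by one unit in one position.

This is trivial for $g=G+1$. Assume it for $g+1$, and let $A=B_0,B_1,\dots,B_r=A'$ be the $(g+1)$-calm sets of the walk from $A$ to $A'$. Then $\Delta_g(B_i)\ne0$ for $0<i<r$. There are two cases.

Suppose that the $(g+1)$-views of some $B_i$ and $B_{i+1}$ differ by a move other than the flip of an item of gadget $g$. This move changes the count by one and, by~(b), changes the tilt by at most $M_g/2$. By~\eqref{eq:cross} and~(a), we get $\Delta_g(B_i)=\Delta_g(B_{i+1})=0$. Hence $r=1$, and the $g$-views of $A$ and $A'$ differ by this same move.

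Otherwise, the $g$-views of $A$ and $A'$ agree except possibly in $t_g$. Then $t_g(A')-t_g(A)=|A'|-|A|$. This is $-1$, $0$, or $1$, because both sets are feasible, and the claim follows.

For $g=1$, the views are feasible states of the original seesaw. After repetitions are deleted, they form a walk that is no longer than the given one.
\end{proof}

We can now complete the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:maze}]
Apply Lemmas~\ref{lem:seesaw} and~\ref{lem:chains}. There are $O(\log N)$ chains of period $9$ and one of period $N^{O(1)}$, so $\prod_g32P_g^2=N^{O(1)}$. We obtain a seesaw without chains, with polynomially many items and polynomially bounded integers.

\paragraph{Output inequalities.}
Let $E=1+\sum_i\|\varphi_i\|_\infty$ and $B=E\,(2+|T|+\sum_i|\delta_i|)$. Define the positive integers
\[
p_i=B-E\delta_i+\varphi_i^0,\qquad w_i^f=B-E\delta_i+\varphi_i^f\quad(1\le f<d).
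\]
The $d$ inequalities on a set $A$ are $p(A)\ge KB-ET$ and $w^f(A)\le(K+1)B-ET$ for $1\le f<d$.

\paragraph{Correctness.}
If $A$ has tilt $\tau$ and label $\varphi$, the inequalities read
\[
E\tau-\varphi^0\le(|A|-K)B,\qquad E\tau-\varphi^f\ge(|A|-K-1)B\quad(1\le f<d).
\]
The left-hand sides have absolute value less than $B$, so every solution has $|A|\in\{K,K+1\}$. If $|A|=K$, only the first inequality matters. Since $|\varphi^0|<E$, it says that $A$ is low. If $|A|=K+1$, only the other inequalities matter, and they say that $A$ is high. The solutions are thus exactly the feasible states.

\paragraph{Output size.}
All integers have $O(\log N)$ bits. In each step they are given by explicit sums, products, maxima, or minima over polynomially many terms. Each step can therefore be carried out in logarithmic space, and so can their composition.
\end{proof}

\section{Stacks and Tapes}
\label{sec:hardness}

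In this section, we finish the proof of Theorem~\ref{thm:main} and prove the following.

\begin{theorem}
\label{thm:three}
For every fixed $d\ge3$, unary Constrained Hypercube Path with $d$ inequalities is \PSPACE-complete.
\end{theorem}

Both reductions start from programs that can be run forwards and backwards.

\begin{definition}[Program]
A \emph{program} consists of counters and a pool, as in a maze, and a directed multigraph whose arcs carry instructions. The instruction $\inc(j)$ increases counter $j$ by one, provided that it stays in its range. The instruction $\ins(i)$ adds item $i$ to the pool set, provided that it is absent. A \emph{configuration} $(q,z,Z)$ consists of a vertex, counter values, and a subset of the pool. A move either traverses an arc forwards and executes its instruction, or traverses it backwards and undoes the instruction, when this is possible.
\end{definition}

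Instructions act as injective partial maps. So if a program contains a path whose inner vertices have no other arcs, a walk that enters the path and leaves by the same end has no effect. A walk that crosses the path applies the composition of its instructions, or the inverse of this composition. We will treat such paths as single steps.

We use two kinds of programs.
\begin{itemize}
\item In a \emph{stack program}, $d=2$. The pool has an item $(h,b)$ of size $4n+1-2h+b$ for each \emph{level} $h\in[n]$ and each bit $b$. Every vertex has a \emph{height} in $\{0,\dots,n\}$. Arcs $\inc(j)$ preserve the height, and arcs $\ins(h,b)$ lead from height $h-1$ to height $h$. At a vertex of height $h$, we allow only the configurations in which $Z$ has one item from each of the levels $1,\dots,h$ and no other item. Moves preserve this condition.
\item In a \emph{tape program}, $d=3$. The pool is $[n]$, and item $i$ has size $(i,\,n+1-i)$. There are no further restrictions.
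\end{itemize}
Identifying an element by the pair $(i,n+1-i)$ together with a count is an idea taken from the proof of Cardinal et al.~\cite{CDEHW20}.

\begin{lemma}
\label{lem:program}
Every stack program or tape program with $O(\log N)$ counters, whose graph, pool, and ranges have size at most $N$, is simulated by a maze with the same counters and pool and of size $N^{O(1)}$. The maze can be computed in space $O(\log N)$.
\end{lemma}

\begin{proof}
For nonnegative vectors $\sigma\le\sigma'$, write $\langle\sigma,\sigma'\rangle$ for the window $(\|\sigma\|_1,\sigma')$. Note that $Z\in\langle\sigma,\sigma\rangle$ if and only if $s(Z)=\sigma$.

\paragraph{Output maze.}
Below, $\rho$ ranges over $\ZZ_3^m$ and $\sigma$ over the integer vectors with $0\le\sigma\le s(\Pi)$. All windows that are not mentioned are empty. The control graph has the following vertices.
\begin{itemize}
\item For each vertex $q$ of the program, a \emph{rest vertex} $(q,\rho,\sigma)$. It has the window $\langle\sigma,\sigma\rangle$ at the residue $\rho$.
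\item For each arc $\inc(j)$ from $q$ to $q'$, a vertex adjacent to $(q,\rho,\sigma)$ and $(q',\rho+e_j,\sigma)$. It has the window $\langle\sigma,\sigma\rangle$ at the residues $\rho$ and $\rho+e_j$.
\item For each arc $\ins(i)$ from $q$ to $q'$, a vertex adjacent to $(q,\rho,\sigma)$ and $(q',\rho,\sigma+s_i)$, provided that $\sigma+s_i\le s(\Pi)$. It has the window $\langle\sigma,\sigma+s_i\rangle$ at the residue $\rho$.
\end{itemize}
There are polynomially many vertices and windows. We represent $(q,z,Z)$ by the state with counters $z$ and pool set $Z$ at the rest vertex $(q,z\bmod3,s(Z))$. Each move of the program can be performed by three moves of the maze. It remains to rule out any other way of getting from one rest vertex to the next.

At a rest vertex, neither the counters nor the pool can move. At a vertex for $\inc(j)$, the pool cannot move. The counters are confined to two vectors $z$ and $z+e_j$, since the residues of $z-e_j$ and $z+2e_j$ are forbidden. So this vertex behaves as intended.

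At a vertex for $\ins(i)$, the counters cannot move. The pool enters as a set $Z$, walks inside $\langle\sigma,\sigma+s_i\rangle$, and leaves as a set $Z'$, where both $s(Z)$ and $s(Z')$ belong to $\{\sigma,\sigma+s_i\}$. We must show that $Z'$ equals $Z$ or differs from it only in item $i$.

\paragraph{Stack programs.}
The sizes are distinct and lie in $(2n,4n]$. Hence a set whose total size is the size of an item consists of that item alone. Let $i=(h,b)$. The window is an interval of width $s_i$, and the items of levels below $h$ are larger than $s_i$, so they cannot be flipped. Let $Y$ and $Y'$ be the parts of $Z$ and $Z'$ in levels $h$ and above.

If we enter from the tail of the arc, then $Y=\varnothing$ and $s(Y')\in\{0,s_i\}$. So $Y'$ is $\varnothing$ or $\{i\}$. If we enter from the head, then $Y=\{(h,b')\}$ for some $b'$. Either $s(Y')=s(Y)$, and then $Y'=Y$, or $s(Y')=s(Y)-s_i=b'-b$. Since all sizes exceed $1$, the second case forces $Y'=\varnothing$ and $b'=b$.

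\paragraph{Tape programs.}
Every set $Y$ satisfies $\|s(Y)\|_1=(n+1)|Y|$, so $\|\sigma\|_1=(n+1)k$ for an integer $k$. The sets in the window have $k$ or $k+1$ elements, and those with $k+1$ elements have size exactly $\sigma+s_i$. If two of the latter, $Y\cup\{j\}$ and $Y\cup\{j'\}$, have a common neighbor $Y$, then $s_j=s_{j'}$ and so $j=j'$. Thus the component of $Z$ is either a single set or a star centered at a set $Z^+$ with $k+1$ elements. The only leaf that can have size $\sigma$ is $Z^+\setminus\{i\}$.
\end{proof}

We return to the main theorem. The proof uses Cook's connection between exponential time in the space bound and pushdown machines~\cite{Cook71}, in the form of a depth-first search. It also uses the observation of Lewis and Papadimitriou~\cite{LP82} that allowing a deterministic machine to run backwards does not change what it accepts.

\begingroup
\def\thetheorem{\ref{thm:main}}
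\begin{theorem}
Unary Knapsack Reconfiguration is complete for \ATS{} under logarithmic-space reductions. Moreover, there are infinitely many unary yes-instances on which every reconfiguration sequence has length $2^{N^{\Omega(1)}}$, where $N$ is the length of the instance.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\begin{proof}
Membership is Lemma~\ref{lem:membership}. For hardness, fix an alternating machine that uses polynomial time and space $O(\log^2N)$. By adding a clock, we may assume that all its branches halt within the time bound. Fix an input of length $N\ge2$.

\paragraph{A deterministic machine with a stack.}
The computation tree can be evaluated by depth-first search. This is done by a deterministic machine $\mathcal M$ with a binary work tape of length $O(\log^2N)$ and a binary stack, which holds the configurations along the current branch. The height of the stack is at most some $n=N^{O(1)}$. We arrange that each step of $\mathcal M$ is of one of three kinds:
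\begin{itemize}
\item an ordinary step, which does not use the stack;
\item a push of a bit determined by the finite state;
\item a pop, after which the finite state depends on the popped bit.
\end{itemize}
Before accepting, $\mathcal M$ empties its stack, clears its tape, and resets its heads. So it has a unique accepting configuration, and this configuration has no successor.

\paragraph{Output program.}
Cut the work tape into $O(\log N)$ blocks of $\lceil\log_2N\rceil$ bits. Store each block in a counter of range $R=2^{\lceil\log_2N\rceil}-1$. Represent a bit $b$ at height $h$ of the stack by the item $(h,b)$. The \emph{main vertices} of the stack program record the finite state, the head positions, and the height of the stack. Steps that would exceed the bounds on space or height are omitted.

A push is one arc $\ins(h,b)$. A pop from height $h$ consists of the two arcs $\ins(h,0)$ and $\ins(h,1)$, traversed backwards. For an ordinary step, let counter $j$ hold the scanned block. For each value $v$ of this block, the step determines a new value $v'$ and a new main vertex. We join the two main vertices by a path that decreases counter $j$ exactly $v$ times, then increases it $R$ times, and then decreases it $R-v'$ times. A decrease is an arc $\inc(j)$ traversed backwards. The first part of the path requires $z_j\ge v$, and the second requires $z_j\le v$. So the path can be crossed exactly when $z_j=v$, and it leaves the value $v'$. (Testing a bounded counter by running it through its whole range goes back to Lipton~\cite{Lip76}.)

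\paragraph{Correctness.}
The configurations at main vertices are the configurations of $\mathcal M$, and the steps between them are the steps of $\mathcal M$, taken in either direction. Each configuration has at most one successor, and the accepting one has none. Hence the set of configurations from which $\mathcal M$ accepts is closed under steps in both directions. Within this set, each step changes the remaining running time by exactly one. It follows that the initial and accepting configurations are connected if and only if $\mathcal M$ accepts, and that their distance is then at least the running time of $\mathcal M$.

The program has polynomial size and can be written down in logarithmic space. Lemma~\ref{lem:program} and Theorem~\ref{thm:maze} turn it into an equivalent unary instance of Knapsack Reconfiguration, without decreasing distances.

\paragraph{Long sequences.}
Apply the reduction to the alternating machine that, on input $1^k$, branches universally $k$ times and then accepts. The depth-first search takes at least $2^k$ steps. We obtain a unary yes-instance of length $k^{O(1)}$ in which every reconfiguration sequence has at least $2^k$ moves.
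\end{proof}

For three inequalities, we reduce from Nondeterministic Constraint Logic. An \emph{AND/OR constraint graph} is a cubic graph with edge weights in $\{1,2\}$, in which the weights at each vertex are either $1,1,2$ or $2,2,2$. An orientation is \emph{legal} if every vertex has incoming weight at least $2$. Hearn and Demaine~\cite{HD05} proved that it is \PSPACE-complete to decide whether one legal orientation can be turned into another by reversing one edge at a time, keeping the orientation legal.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A path can be guessed step by step in polynomial space, so membership follows from Savitch's theorem~\cite{Sav70}. Since inequalities can be repeated, it suffices to prove hardness for $d=3$.

Given an AND/OR constraint graph, we build a tape program without counters. Its pool is the set of edges, and $Z$ records the edges that disagree with a fixed reference orientation. A path that executes $\ins(f)$ and then undoes it tests that $f\notin Z$. A path that does the same in the opposite order tests that $f\in Z$.

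The program has one central vertex. Consider an edge $e$, and an orientation of the at most four other edges incident with its endpoints. Suppose that both directions of $e$ then satisfy the constraints at both endpoints. For each such choice, we add a closed path through the central vertex that tests the orientations of these edges and then executes $\ins(e)$. Starting from a legal orientation, crossing one of these paths in either direction performs a legal reversal, and every legal reversal is obtained in this way.

The two given orientations are therefore connected if and only if the corresponding configurations at the central vertex are. Lemma~\ref{lem:program} and Theorem~\ref{thm:maze} produce an equivalent unary instance with three inequalities.
\end{proof}

\end{document}
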